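\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A micro-macro self-consistent field iteration:\\ size-independent convergence for the reduced Hartree--Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a micro-macro iteration for the reduced Hartree--Fock (Schr\"odinger--Poisson) equations at positive temperature, with unscreened Coulomb interaction. Each step solves a local model of Thomas--Fermi type that has been matched to the latest quantum computation. We prove global geometric convergence. The number of iterations per digit is independent of the size of the system and at most cubic in the inverse temperature. No gap, crystalline order, homogeneity or smallness is assumed. The proof rests on a trace inequality, sharp for matrices, which bounds the modeling error by the Coulomb energy of the update. As a consequence, at fixed temperature, a tight-binding system with $N$ sites and bounded potential can be solved to accuracy $\eps$ in $N\,\mathrm{polylog}(N/\eps)$ operations, self-consistency included.
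\end{abstract}

\section{Introduction}

Mean-field models of electronic structure couple two levels of description. At the microscopic level, electrons fill the eigenstates of an operator $H_0+V$, which gives a density $\rho_V$. At the macroscopic level, this density generates a potential through Poisson's equation. One looks for a potential that reproduces itself. At positive temperature, one evaluation of $V\mapsto\rho_V$ can be done at a cost nearly proportional to the size of the system~\cite{BBR,Goe,Yang}, and linear-scaling methods are built on this fact. Much less is known about the number of evaluations needed. In large systems, simple iterations slow down or diverge, a phenomenon called charge sloshing.

Let us describe the difficulty more precisely. The reduced Hartree--Fock equation reads
\begin{equation}\label{eq:scf}
LV=\rho_V-m ,
\end{equation}
where $L$ is a positive multiple of $-\Delta$ and $m$ is the nuclear charge. The usual self-consistent field iteration is
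\begin{equation}\label{eq:mixing}
V_{k+1}=V_k-B^{-1}\left(LV_k-\rho_{V_k}+m\right),
\end{equation}
for some preconditioner $B$. Its local rate is governed by the condition number of $B^{-1}(L+\chi)$, where $\chi=-\partial\rho_V/\partial V$. In a box of side $\ell$, the operator $L$ has eigenvalues of order $\ell^{-2}$. On long waves, $\chi$ is of order one in a metal and nearly zero in an insulator or in vacuum. A good $B$ thus depends on the electronic structure, which is the unknown. This raises the following question.
\begin{quote}
\emph{Is there an iteration for~\eqref{eq:scf} that converges at a rate independent of the size of the system, whatever the material and the initial guess?}
\end{quote}
Preconditioners have been designed toward this goal for more than forty years~\cite{HL,Ker,LY,RCW}. To our knowledge, no such guarantee has been proved.

We answer the question positively, using the principle behind the micro-macro parareal algorithm of Legoll, Leli\`evre and Samaey~\cite{LLS}. That work concerns singularly perturbed differential equations. A cheap macroscopic model predicts the solution, and the microscopic model corrects it. Success depends on how a microscopic state is rebuilt after a macroscopic update. \emph{Lifting} rebuilds it from the macroscopic variable alone, and performs poorly. \emph{Matching} modifies the latest microscopic state just enough to make it consistent with the update, and gives an error of order $\eps^{k/2}$ after $k$ iterations, where $\eps$ measures the modeling error.

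In our problem the macroscopic variable is the potential. Matching consists in keeping the local spectral distributions of $H_0+V_k$ and shifting each of them by the local change of potential. We show that the error of the resulting model is bounded by $\eta$ times the Coulomb energy of the update, for small and large updates alike. With $\beta$ the inverse temperature, this has two consequences.
\begin{itemize}
\item Each iteration multiplies the energy error by at most $2\eta/(1+2\eta)$, from any initial guess (Theorem~\ref{thm:main}). On a lattice, $\eta=\beta^3\tau/96$, where $\tau$ compares the hopping terms with the Coulomb energy, and nothing else enters. In the continuum, $\eta=C\beta^3M^{1+d/2}$, where $M$ bounds the potentials. We show that $M$ is independent of $\ell$ for arbitrary bulk arrangements of the nuclei.
\item A short-range lattice system with $N$ sites is solved to total energy error $\eps$ in $N(\beta M\log(N/\eps))^{O(1)}$ operations (Theorem~\ref{thm:cost}).
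\end{itemize}

\medskip
The rigorous results that we know are of three kinds. Global convergence without a size-independent rate goes back to Canc\`es and Le~Bris~\cite{CLB}. Local rates, expressed through the Hessian at the solution, are derived in~\cite{CKL}, among other works. Finally, two works address large systems.
\begin{itemize}
\item Levitt~\cite{Lev} proves that Kerker's iteration converges for the model considered here, in an infinite periodic crystal with a small defect. The result is free of size effects, but it is perturbative.
\item Cai and Lindsey~\cite{CL} obtain nearly linear scaling at fixed accuracy by stochastic mirror descent. Their iteration count is algebraic in the tolerance. It involves a norm of the interaction which stays bounded in the thermodynamic limit for screened kernels, but not for the Coulomb kernel.
\end{itemize}
Our macroscopic model is not new. It is used in device simulation~\cite{Arm,TGPR}, and its linearization is the preconditioner of Herbst and Levitt~\cite{HL}. Section~\ref{sec:compare} gives the details.

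\medskip
Section~\ref{sec:model} sets up the model and states two auxiliary lemmas, which are proved in Appendix~\ref{sec:app}. Section~\ref{sec:alg} presents two algorithms, based on lifting and on matching, and Section~\ref{sec:analysis} analyzes them. Section~\ref{sec:cost} bounds the total cost. Section~\ref{sec:xc} gives a weaker result in the presence of an exchange-correlation term, and Section~\ref{sec:concl} lists what remains open.

\section{Model problem}\label{sec:model}

For $\beta>0$, set
\[
f(\lambda)=\frac1{1+e^{\beta\lambda}},\qquad p(\lambda)=\frac1\beta\log\left(1+e^{-\beta\lambda}\right).
\]
Then $p'=-f$, $0<p''\le\beta/4$ and $|p'''|\le\beta p''$. We treat two settings together. In both, $X$ is the set of positions, $|X|$ is its cardinality or volume, and potentials are real functions on $X$ acting by multiplication. We write $\D(W)=\ip W{LW}$, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

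\paragraph{Lattice setting.}
The set $X$ has $N$ sites, each carrying $n_0$ orbitals, and integrals over $X$ are sums. The matrix $H_0$ is any Hermitian matrix on $\ell^2(X;\mathbb C^{n_0})$, and $L$ is the Laplacian of a connected weighted graph on $X$. We assume $0<\sum_xm(x)<n_0N$. Let $\tau$ be a constant such that
\begin{equation}\label{eq:tau}
\|[H_0,W]\|_\HS^2\le\tau\,\D(W)\qquad\text{for all }W\in\R^X .
\end{equation}
The set of admissible potentials is $\K=\R^X$.

We speak of the \emph{short-range case} when $X=(\Z/\ell\Z)^d$, $L$ is $1/g$ times the nearest-neighbor Laplacian, $\|H_0\|\le b$, and the blocks $h_{xy}$ of $H_0$ vanish at distances larger than $r_0$. The left-hand side of~\eqref{eq:tau} equals $\sum_{x,y}\|h_{xy}\|_\HS^2(W(x)-W(y))^2$. Joining $x$ to $y$ by a path of at most $r_0$ edges, we see that $\tau$ can then be chosen depending only on $d,n_0,r_0,b,g$.

\paragraph{Continuum setting.}
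Here $X=(\R/\ell\Z)^d$ with $d\le3$ and $\ell\ge1$. We take $H_0=-\Delta+V_{\rm ext}$ with $\|V_{\rm ext}\|_\infty\le b$, and $L=-\Delta/g$. The charge $m$ is bounded, nonnegative and not zero. The admissible potentials are
\[
\K=\{V\in H^1(X):\ \|V\|_\infty\le M\},\qquad M\ge\max\left(1,\,b,\,1/\beta,\,\|V_*\|_\infty\right),
\]
where $V_*$ is the solution to~\eqref{eq:scf}.

\medskip
Let $(\lambda_i,\psi_i)$ be the orthonormal eigenpairs of $H_V=H_0+V$. The density matrix, the local spectral distribution at $x$ and the density are
\[
\gamma_V=f(H_V),\qquad \nu_{V,x}=\sum_i|\psi_i(x)|^2\delta_{\lambda_i},\qquad \rho_V(x)=\int f\,d\nu_{V,x}.
\]
The Fermi level is absorbed in the mean of $V$, and~\eqref{eq:scf} enforces charge neutrality. Equation~\eqref{eq:scf} is the Euler--Lagrange equation of the dual energy~\cite{Nier}
\begin{equation}\label{eq:J}
J(V)=\tfrac12\D(V)+P(V)+\ip mV,\qquad P(V)=\Tr p(H_V).
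\end{equation}
On a lattice, $J$ is coercive. Indeed, $\D$ controls $V$ minus its mean, $P$ is Lipschitz, and $P(c)+c\sum m\to\infty$ as the constant $c$ tends to $\pm\infty$. Hence a solution $V_*$ exists. In the continuum we take as known the existence of a bounded solution (see~\cite{Lev,Nier} for the classical arguments).

\begin{lem}\label{lem:convex}
For bounded potentials $V$ and $V'$,
\begin{equation}\label{eq:klein}
P(V')\ge P(V)-\ip{\rho_V}{V'-V}+\frac2\beta\|\gamma_{V'}-\gamma_V\|_\HS^2 .
\end{equation}
In particular, $P$ is convex, $V_*$ is unique, and for all $V\in\K$,
\begin{equation}\label{eq:gap}
J(V)-J(V_*)\ge\frac12\D(V-V_*)+\frac2\beta\|\gamma_V-\gamma_{V_*}\|_\HS^2 .
\end{equation}
\end{lem}

We call a system a \emph{bulk system} if $\beta\ge1$ and one of the following holds:
\begin{itemize}
\item we are in the short-range case, and $m_0\le m/n_0\le1-m_0$ for some $m_0>0$;
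\item we are in the continuum, $m\le m_1$, and the periodic extension of $m$ has integral at least one on every ball of radius $R_0$.
\end{itemize}

\begin{lem}\label{lem:bulk}
For a bulk system, $\|V_*\|_\infty\le C$ and $J(0)-J(V_*)\le C|X|$, where $C$ is independent of $\ell$ and $\beta$.
\end{lem}

Here and below, $C$ and $c$ are positive constants that depend only on $d,n_0,r_0,b,g$ and, for bulk systems, on $m_0,m_1,R_0$.

\section{Micro-macro algorithms}\label{sec:alg}

\subsection{Notation}

Suppose that the microscopic problem has been solved for a potential $V$. We want to predict the density for a new potential $U$ without solving it again.

A \emph{lifting} predicts the density by a fixed rule $\mathcal C(U)$, which ignores the microscopic computation. We consider $\mathcal C(U)=\text{const}-SU$, with $S$ symmetric and translation invariant. Linearized Thomas--Fermi theory is an example.

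\emph{Matching} keeps the measures $\nu_{V,x}$ and translates each of them by $W(x)$, where $W=U-V$. The predicted density and the predicted value of $P$ are
\begin{equation}\label{eq:Q}
\widetilde\rho_V(W)(x)=\int f(\lambda+W(x))\,\nu_{V,x}(d\lambda),\qquad
Q_V(W)=\int_X\int p(\lambda+W(x))\,\nu_{V,x}(d\lambda)\,dx .
\end{equation}
Note that $\widetilde\rho_V(0)=\rho_V$: a state that is already consistent is left unchanged. This is the counterpart of the defining property of the matching operator in~\cite{LLS}. Given a damping parameter $\eta\ge0$, the macroscopic energy is
\begin{equation}\label{eq:JV}
J_V(U)=\tfrac12\D(U)+Q_V(U-V)+\ip mU+\tfrac\eta2\D(U-V).
\end{equation}
It is strictly convex and has a unique minimizer on $\K$. On a lattice, coercivity follows as for $J$. In the continuum, the direct method applies because $\K$ is bounded in $L^\infty$.

\subsection{Algorithms 1 and 2}

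The first algorithm corrects the lifted model in the way of the parareal method~\cite{LMT}.

\begin{alg}\label{alg:lift}
Given $V_k$, compute $\rho_{V_k}$ and solve
\[
LV_{k+1}=\mathcal C(V_{k+1})+\rho_{V_k}-\mathcal C(V_k)-m .
\]
\end{alg}

This is~\eqref{eq:mixing} with $B=L+S$, and it includes Kerker mixing~\cite{Ker} with any damping. The second algorithm uses matching.

\begin{alg}\label{alg:match}
Choose $V_0\in\K$. For $k\ge0$:
\begin{enumerate}
\item (Microscopic step.) Compute $\nu_{V_k,x}$ for all $x\in X$.
\item (Macroscopic step.) Let $V_{k+1}$ be the minimizer of $J_{V_k}$ on $\K$.
\end{enumerate}
\end{alg}

On a lattice, the macroscopic step is the semilinear Poisson equation
\begin{equation}\label{eq:macro}
LV_{k+1}+\eta L(V_{k+1}-V_k)=\widetilde\rho_{V_k}(V_{k+1}-V_k)-m,
\end{equation}
whose nonlinearity is local and monotone. In the continuum, it is the corresponding obstacle problem.

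\subsection{Comparison of Algorithm~\ref{alg:match} with earlier schemes}\label{sec:compare}

With $\eta=0$, equation~\eqref{eq:macro} is the predictor-corrector scheme of Trellakis, Galick, Pacelli and Ravaioli~\cite{TGPR}, itself a refinement of Gummel's iteration~\cite{Gum}. The same rigid shift underlies the solver of~\cite{Arm}. Linearizing~\eqref{eq:macro} gives the operator $(1+\eta)L+\diag\int p''\,d\nu_{V_k,x}$. For $\eta=0$, this is the local density of states preconditioner of~\cite{HL}. These works justify the approximation by physical arguments and by experiments. What we add is a nonperturbative bound on its error, the damping term that this bound dictates, and the convergence and complexity theorems.

\section{Analysis}\label{sec:analysis}

\subsection{Error recursion formula}

We first show how a bound on the modeling error gives a contraction. The argument is the standard one for majorization methods, see~\cite{Mai}. The extra term $\Gamma$ is needed only in Section~\ref{sec:cost}.

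\begin{lem}\label{lem:rec}
Assume that
\begin{equation}\label{eq:model}
|P(V+W)-Q_V(W)|\le\tfrac\eta2\,\D(W)\qquad\text{whenever }V,\ V+W\in\K .
\end{equation}
Let $\Gamma$ be a convex function on $\K$, and set $\widehat J=J+\Gamma$ and $\widehat J_V=J_V+\Gamma$. Then, for every $V\in\K$, we have $\widehat J\le\widehat J_V$ on $\K$, and
\[
\inf_\K\widehat J_V-\widehat J(V_*)\le q\left(\widehat J(V)-\widehat J(V_*)\right),\qquad q=\frac{2\eta}{1+2\eta}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:JV} and~\eqref{eq:model}, $\widehat J(U)\le\widehat J_V(U)\le\widehat J(U)+\eta\D(U-V)$. Take $U=V+\theta(V_*-V)\in\K$ with $\theta=1-q$. Since $\D$ is quadratic and $\widehat J-\D/2$ is convex,
\[
\widehat J_V(U)\le(1-\theta)\widehat J(V)+\theta\widehat J(V_*)+\left(\eta\theta^2-\tfrac12\theta(1-\theta)\right)\D(V_*-V).
\]
The last bracket vanishes for our choice of $\theta$.
\end{proof}

\subsection{Error bounds for Algorithm~\ref{alg:lift}}

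No choice of $S$ works well for a mixture of a metal and an insulator. This is known in practice~\cite{HL,LY}, and the following example makes it quantitative.

\begin{prop}
Let $X=\Z/N\Z$ with $N\ge4$ even, and $n_0=g=1$. Let $H_0$ be diagonal, equal to $0$ for $0\le x<N/2$ and to $1$ elsewhere, and let $m=\rho_0$, so that $V_*=0$. If $B=L+S$ is positive definite and translation invariant, the Jacobian of Algorithm~\ref{alg:lift} at $V_*$ has spectral radius at least $1-C(\beta^{-1}N^{-2}+e^{-\beta})$.
\end{prop}

\begin{proof}
The Jacobian is $I-B^{-1}A$, with $A=L+p''(H_0)$. Let $w(x)=\sin(2\pi x/N)$ for $0\le x<N/2$ and $w=0$ elsewhere, and let $w'$ be its translate by $N/2$. Then $\ip w{Bw}=\ip{w'}{Bw'}$, whereas
\[
\ip w{Aw}\ge\tfrac\beta4\|w\|^2,\qquad\ip{w'}{Aw'}\le\left(CN^{-2}+\beta e^{-\beta}\right)\|w\|^2 .
\]
So the extreme eigenvalues of $B^{-1}A$ satisfy $\mu_{\min}\le C(\beta^{-1}N^{-2}+e^{-\beta})\mu_{\max}$. If $\mu_{\max}>2$, the spectral radius exceeds one. Otherwise it is at least $1-\mu_{\min}$, which gives the claim.
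\end{proof}

\subsection{Error bounds for Algorithm~\ref{alg:match}}

\subsubsection{The modeling error}

\begin{thm}\label{thm:model}
In the lattice setting, for all $V$ and $W$,
\begin{equation}\label{eq:sharp}
|P(V+W)-Q_V(W)|\le\frac{\beta^3}{192}\,\|[H_0,W]\|_\HS^2 .
\end{equation}
Hence~\eqref{eq:model} holds with $\eta=\beta^3\tau/96$. In the continuum setting, \eqref{eq:model} holds with $\eta=C_d\,g\,\beta^3M^{1+d/2}$, where $C_d$ depends only on $d$.
\end{thm}

\begin{proof}
Write $H=H_V$.

\emph{Step 1: reduction to exponentials.} For $0<\kappa<1$, Mellin inversion for $\log(1+y)$ gives
\[
p(\lambda)=\frac1{2i\beta}\int_{\operatorname{Re}u=\kappa}\frac{e^{-\beta u\lambda}}{u\sin\pi u}\,du .
\]
We have $\int_X\int e^{-z(\lambda+W(x))}\nu_{V,x}(d\lambda)\,dx=\Tr(e^{-zH}e^{-zW})$. All sums and integrals converge absolutely, and therefore
\begin{equation}\label{eq:mellin}
P(V+W)-Q_V(W)=\frac1{2i\beta}\int_{\operatorname{Re}u=\kappa}\frac{T(\beta u)}{u\sin\pi u}\,du,\qquad
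T(z)=\Tr e^{-z(H+W)}-\Tr\left(e^{-zH}e^{-zW}\right).
\end{equation}

\emph{Step 2: two commutators.} Fix $z$ with $\sigma=\operatorname{Re}z>0$. For $s,r\in[0,1]$, set
\[
H_s=H+sW,\qquad E=e^{-z(1-s)W},\qquad U_r=e^{-rzH_s},\qquad\Phi(s)=\Tr(U_1E).
\]
Then $T(z)=\Phi(1)-\Phi(0)$. Duhamel's formula gives
\[
\Phi'(s)=-z\int_0^1\left[\Tr(U_rWU_{1-r}E)-\Tr(U_1WE)\right]dr .
\]
In the continuum it holds in trace norm, since $W$ is bounded and one of $r$, $1-r$ is at least $1/2$. As $W$ and $E$ commute, cyclicity of the trace gives
\[
\Tr\left([U_r,W][U_{1-r},E]\right)=\Tr(U_rWU_{1-r}E)+\Tr(U_{1-r}WU_rE)-2\Tr(U_1WE).
\]
The first two terms on the right have the same integral over $r$. Hence
\[
\Phi'(s)=-\frac z2\int_0^1\Tr\left([U_r,W][U_{1-r},E]\right)dr,
\]
and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:two}
|T(z)|\le\frac{|z|}2\int_0^1\!\!\int_0^1\|[U_r,W]\|_\HS\,\|[U_{1-r},E]\|_\HS\,dr\,ds .
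\end{equation}
We will use the following inequality, for real $\mu,\mu'$ and complex $\zeta$ with real part $t$:
\begin{equation}\label{eq:dd}
|e^{-\zeta\mu}-e^{-\zeta\mu'}|\le|\zeta|\,|\mu-\mu'|\int_0^1e^{-at\mu-(1-a)t\mu'}\,da .
\end{equation}

\emph{Step 3: lattice.} For a Hermitian matrix $A$ and any matrix $Y$, applying~\eqref{eq:dd} entrywise in an eigenbasis of $A$ gives
\[
\|[e^{-\zeta A},Y]\|_\HS\le|\zeta|\,e^{t\|A\|}\,\|[A,Y]\|_\HS .
\]
Let $h=\|[H_0,W]\|_\HS=\|[H_s,W]\|_\HS$ and $K=\|H\|+\|W\|$. We apply the inequality once to the first commutator and twice to the second:
\[
\|[U_r,W]\|_\HS\le r|z|e^{K\sigma}h,\qquad\|[U_{1-r},E]\|_\HS\le(1-r)(1-s)|z|^2e^{2K\sigma}h .
\]
By~\eqref{eq:two}, $|T(z)|\le e^{3K\sigma}|z|^4h^2/24$. Insert this in~\eqref{eq:mellin} and let $\kappa\to0$. By dominated convergence,
\[
|P(V+W)-Q_V(W)|\le\frac{\beta^3h^2}{24}\int_0^\infty\frac{y^3}{\sinh\pi y}\,dy=\frac{\beta^3h^2}{192}.
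\]

\emph{Step 4: continuum.} Choose $\sigma=1/(2M)$, that is, $\kappa=1/(2M\beta)\le1/2$. Since $V+sW\in\K$, the operator $A=H_s+2M$ is $-\Delta$ plus a nonnegative potential. Let $(\mu_i,\varphi_i)$ be its real orthonormal eigenpairs. The $\varphi_i$ are in $H^2\subset L^\infty$. For $0<t\le1$,
\begin{equation}\label{eq:heat}
\|\nabla e^{-tA}\|\le t^{-1/2},\qquad\sum_je^{-2t\mu_j}\varphi_j(x)^2\le C_d\,t^{-d/2}.
\end{equation}
The first bound follows from $-\Delta\le A$. The second follows from the Feynman--Kac formula and the bound on the free heat kernel of a torus of side $\ell\ge1$.

Let $Y\in H^1\cap L^\infty$ be a complex function. Integration by parts gives
\[
(\mu_i-\mu_j)\int_X\varphi_iY\varphi_j=y_{ij}-y_{ji},\qquad y_{ij}=\int_X\varphi_j\,\nabla Y\cdot\nabla\varphi_i .
\]
Summing over $i$ with the first bound in~\eqref{eq:heat}, and then over $j$ with the second, we get for $0<a<1$
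\[
\sum_{i,j}e^{-2at\mu_i-2(1-a)t\mu_j}|y_{ij}|^2\le\frac1{at}\sum_je^{-2(1-a)t\mu_j}\|\varphi_j\nabla Y\|_2^2\le\frac{C_d\|\nabla Y\|_2^2}{at\,((1-a)t)^{d/2}} .
\]
The function $a^{-1/2}(1-a)^{-d/4}$ is integrable because $d\le3$. So~\eqref{eq:dd} and Minkowski's inequality give
\[
\|[e^{-\zeta A},Y]\|_\HS\le C_d\,|\zeta|\,t^{-1/2-d/4}\|\nabla Y\|_2,\qquad t=\operatorname{Re}\zeta\in(0,1].
\]
We use this with $(\zeta,Y)=(rz,W)$ and with $(\zeta,Y)=((1-r)z,E)$. Replacing $A$ by $H_s$ costs a factor at most $e^{2M\sigma}=e$. Since $|W|\le2M$, we also have $|\nabla E|\le e|z||\nabla W|$. The function $(r(1-r))^{1/2-d/4}$ is integrable, so~\eqref{eq:two} gives
\[
|T(z)|\le C_d\,|z|^4M^{1+d/2}\|\nabla W\|_2^2 .
\]
Finally, the integral of $|u|^3/|\sin\pi u|$ on the line $\operatorname{Re}u=\kappa$ is bounded uniformly in $\kappa\in(0,1/2]$. We conclude by~\eqref{eq:mellin} and $\|\nabla W\|_2^2=g\D(W)$.
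\end{proof}

\begin{rem}
The constant in~\eqref{eq:sharp} is optimal. Take two sites with hopping $t$, zero on-site energies, $V=0$ and $W=(w,-w)$. Then $\|[H_0,W]\|_\HS^2=8t^2w^2$, and a Taylor expansion gives $P(W)-Q_0(W)\sim\beta^3t^2w^2/24$ as $t,w\to0$. This difference is positive, so the undamped model is not an upper bound for $P$. This is the reason for the last term in~\eqref{eq:JV}.
\end{rem}

\subsubsection{Error bounds}

\begin{thm}\label{thm:main}
Run Algorithm~\ref{alg:match} with $\eta$ as in Theorem~\ref{thm:model}. In both settings, for every $V_0\in\K$ and every $k\ge1$,
\[
\frac12\D(V_k-V_*)+\frac2\beta\|\gamma_{V_k}-\gamma_{V_*}\|_\HS^2\le J(V_k)-J(V_*)\le\left(\frac{2\eta}{1+2\eta}\right)^k\left(J(V_0)-J(V_*)\right).
\]
For a bulk system and $V_0=0$, with $M=C$ in the continuum, we have $J(V_k)-J(V_*)\le\eps|X|$ as soon as $k\ge C\beta^3\log(C/\eps)$, where $C$ is independent of $\ell$, $\beta$ and $\eps$.
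\end{thm}

\begin{proof}
The first inequality is~\eqref{eq:gap}. By Theorem~\ref{thm:model}, Lemma~\ref{lem:rec} applies with $\Gamma=0$. It gives
\[
J(V_{k+1})-J(V_*)\le J_{V_k}(V_{k+1})-J(V_*)\le q\,(J(V_k)-J(V_*)),
\]
and the second inequality follows by induction. For bulk systems, Lemma~\ref{lem:bulk} bounds the initial error and allows $M=C$, so that $\eta\le C\beta^3$.
\end{proof}

On a lattice, the rate involves neither $m$, nor the on-site energies, nor any bound on the potential. Interfaces and vacuum regions are therefore covered. When $\eta$ is small, the error on the potential is of order $\eta^{k/2}$, in analogy with~\cite{LLS}. Here, however, the modeling error does not have to be small.

\section{Computational cost}\label{sec:cost}

We now account for the cost of both steps. Arithmetic operations and elementary functions have unit cost, and diagonalizing a Hermitian matrix of size $n$ counts as $O(n^3)$ operations. We use the theorem of Spielman and Teng~\cite{ST}: if $B$ is positive definite and diagonally dominant, of size $N$ and with $O(N)$ nonzero entries, then $B\delta=r$ can be solved to relative error $\xi$ in the $B$-norm in expected time $N(\log N)^{O(1)}\log(1/\xi)$.

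\begin{thm}\label{thm:cost}
Consider the short-range case, with $\beta\ge1$ and $0\le m\le n_0$. Given $M\ge\max(1,\|V_*\|_\infty)$ and $\eps\in(0,1/2)$, one can compute a potential $V$ with $J(V)-J(V_*)\le\eps$ in an expected number of operations at most
\[
CN\left(\beta M\log(N/\eps)\right)^C .
\]
For bulk systems, one can take $M=C$.
\end{thm}

\begin{proof}
We run an inexact version of Algorithm~\ref{alg:match} from $V_0=0$, with the additional local term
\[
\Gamma(U)=\zeta\sum_x\cosh(U(x)/M),\qquad\zeta=\frac{\eps}{C_0\beta^3N},
\]
where $C_0$ is a large constant. Let $R=M\Lambda$ with $\Lambda=C_1\log(\beta MN/\eps)$ and $C_1$ large. We will see that all iterates satisfy $\|V_k\|_\infty\le R$. Let $V$ be the current iterate.

\emph{Step 1: the microscopic step.} We use the divide-and-conquer approximation~\cite{Yang}. Let $\bar\nu_x$ be the local spectral distribution at $x$ of the restriction of $H_V$ to the sites within distance $jr_0$ of $x$. The measures $\bar\nu_x$ and $\nu_{V,x}$ have mass $n_0$, are supported in $I=[-R-b,R+b]$, and have the same moments up to degree $j$.

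The function $p$ is holomorphic near the strip $|\operatorname{Im}\lambda|\le\pi/(2\beta)$, and $|p'|\le1$ in that strip. By Bernstein's theorem~\cite[Theorem~8.2]{Tre}, for every real $w$, the function $p(\cdot+w)-p(w)$ is within $C\beta R^2e^{-cj/(\beta R)}$ of a polynomial of degree $j$ on $I$. For $j=\lceil C\beta R\log(\beta R/\zeta)\rceil$ we obtain
\begin{equation}\label{eq:local}
\left|\int p(\lambda+w)\,(\nu_{V,x}-\bar\nu_x)(d\lambda)\right|\le\zeta\qquad\text{for all }w\in\R .
\end{equation}
The $N$ local problems are independent and cost $Cj^{3d}$ operations each.

\emph{Step 2: the macroscopic step.} Let $F$ be the functional $J_V+\Gamma$ with $\nu_{V,x}$ replaced by $\bar\nu_x$. Up to a constant, $F(U)=\frac12\ip U{AU}+\sum_x\phi_x(U(x))$, where $A=(1+\eta)L$ and
\[
\phi_x(u)=\int p(\lambda+u-V(x))\,\bar\nu_x(d\lambda)+\left(m-\eta LV\right)(x)\,u+\zeta\cosh(u/M).
\]
We have $\phi_x''\ge\zeta/M^2$ and $|\phi_x'''|\le\beta\phi_x''$. The derivative of the first two terms is bounded by $C\beta^3M\Lambda$. For $C_1$ large this is smaller than $(\zeta/M)\sinh\Lambda$, so $\phi_x'(-R)<0<\phi_x'(R)$. By the maximum principle, the minimizer $U^\sharp$ of $F$ satisfies $|U^\sharp|\le R$.

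We approximate $U^\sharp$ by a monotone Newton method~\cite{OR}. Its analysis uses the stability of the Hessian under steps that are small in the maximum norm, as in~\cite{CMTV}. Call $U$ a \emph{subsolution} if $U\ge-R$ and $r:=-\nabla F(U)\ge0$ at every site. The constant $-R$ is a subsolution, and we start from it. Every subsolution satisfies $U\le U^\sharp$, since $r$ would be negative at a positive maximum of $U-U^\sharp$.

Given a subsolution $U$, set
\[
D=\diag\phi_x''(U(x)),\qquad B=A+3D+\beta\diag(r),\qquad\delta=B^{-1}r .
\]
The matrix $B$ is strictly diagonally dominant with nonpositive off-diagonal entries, so $B^{-1}$ has nonnegative entries. Since $B\mathbf 1\ge\beta r\ge0$, we get $0\le\delta\le1/\beta$.

Let $\hat\delta$ be any vector with $0\le\hat\delta\le\delta$ and $B\hat\delta\le r$. Between $U$ and $U+\hat\delta$, each $\phi_x''$ grows by a factor at most $e<3$. Hence $-\nabla F(U+\hat\delta)\ge r-B\hat\delta\ge0$, so $U+\hat\delta$ is a subsolution. For the same reason,
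\begin{equation}\label{eq:descent}
F(U+\hat\delta)\le F(U)-\ip r{\hat\delta}+\tfrac12\ip{\hat\delta}{B\hat\delta}\le F(U)-\tfrac12\ip r{\hat\delta}.
\end{equation}

To bound $\ip r\delta$ from below, let $Z=U^\sharp-U$, so that $0\le Z\le2R$. At each site,
\[
r-AZ=\phi'(U+Z)-\phi'(U)\ge D\,\frac{1-e^{-\beta Z}}\beta\ge\frac{DZ}{1+2\beta R}.
\]
It follows that $\ip Z{(A+3D)Z}\le3(1+2\beta R)\ip rZ$. Also $\beta\sum_xr(x)Z(x)^2\le2\beta R\ip rZ$. Thus $\ip Z{BZ}\le11\beta R\ip rZ$. By the Cauchy--Schwarz inequality and the convexity of $F$,
\begin{equation}\label{eq:progress}
\ip r\delta\ge\frac{\ip rZ^2}{\ip Z{BZ}}\ge\frac{F(U)-F(U^\sharp)}{11\beta R}.
\end{equation}

It remains to produce $\hat\delta$. For all subsolutions, the quantities $\|r\|_1$, $\|B\|$, $\|D^{-1}\|$ and $F(U)-F(U^\sharp)$ are at most $\Theta=(\beta MN/\eps)^C$. Let $\xi=\zeta/(44\beta R\Theta)$. By~\cite{ST}, in expected time $N(\log\Theta)^C$ we can compute $\delta'$ such that $\|\delta'-\delta\|_\infty\le\xi$ and $\|B\delta'-r\|_\infty\le\xi/\Theta$. Then $B(\delta'-\xi\mathbf 1)\le r$. The zero vector satisfies the same inequality. So does $\hat\delta=\max(\delta'-\xi\mathbf 1,0)$, because the off-diagonal entries of $B$ are nonpositive. Moreover $\delta-2\xi\le\hat\delta\le\delta$. By~\eqref{eq:descent} and~\eqref{eq:progress},
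\[
F(U+\hat\delta)-F(U^\sharp)\le\left(1-\frac1{22\beta R}\right)\left(F(U)-F(U^\sharp)\right)+\xi\Theta .
\]
After $C\beta R\log\Theta$ steps, we have a subsolution with $F(U)\le F(U^\sharp)+\zeta$. We take it as the next iterate. It satisfies $\|U\|_\infty\le R$, as required.

\emph{Step 3: the outer iteration.} By~\eqref{eq:local}, $|F-\widehat J_V|\le N\zeta$ everywhere. Lemma~\ref{lem:rec} then gives
\[
\widehat J(V_{k+1})-\widehat J(V_*)\le q\left(\widehat J(V_k)-\widehat J(V_*)\right)+3N\zeta .
\]
We have $0\le\Gamma(0)\le\Gamma(V_*)\le2N\zeta$. By~\eqref{eq:klein}, $J(0)-J(V_*)\le\ip{\rho_0-m}{V_*}\le n_0MN$. Therefore
\[
J(V_k)-J(V_*)\le q^kn_0MN+(5+6\eta)N\zeta .
\]
For $C_0$ large, this is at most $\eps$ after $C\beta^3\log(MN/\eps)$ iterations. Each iteration costs $N$ times a polynomial in $\beta$, $M$ and $\log(N/\eps)$.
\end{proof}

Step~1, applied to $f$ in place of $p$, computes $\rho_V$ within the same cost bound. By~\eqref{eq:gap}, $\|\rho_V-\rho_{V_*}\|_2^2\le n_0\beta\eps/2$.

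\section{Exchange and correlation}\label{sec:xc}

Kohn--Sham models add to $H_0$ a potential $v=e_{\rm xc}'(\rho)$, and the problem is no longer convex. We assume that $e_{\rm xc}$ is concave and $C^1$ on $[0,n_0]$, as is the local exchange energy $-c\rho^{4/3}$. Linearizing the concave term then gives approximate self-consistency after a number of steps that does not depend on $N$. In this section, constants may also depend on $e_{\rm xc}$.

\begin{prop}
Consider a bulk lattice system, and let $\eps\in(0,1/2)$ and $v_0=0$. For $j\ge0$, let $\rho^j$ be the density obtained after $\lceil C\beta^3\log(\beta/\eps)\rceil$ iterations of Algorithm~\ref{alg:match} for the operator $H_0+v_j$, started from zero. Set $v_{j+1}=e_{\rm xc}'(\rho^j)$. Then $\|\rho^{j+1}-\rho^j\|_2^2\le\eps N$ for some $j\le C\beta/\eps$.
\end{prop}

\begin{proof}
For the operator $H_0+v$, let $-G(v)$ be the minimum of $J$ and $\rho[v]$ the self-consistent density. The $v_j$ are uniformly bounded. By Theorem~\ref{thm:main}, $\|\rho^j-\rho[v_j]\|_2^2\le C\beta\delta N$, where $\delta=c\eps^2/\beta^3$ and $c$ is as small as we wish. Combining~\eqref{eq:klein}, the convexity of $\D$ and~\eqref{eq:scf} gives
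\[
G(v')\le G(v)+\ip{\rho[v]}{v'-v}-\frac2{\beta n_0}\|\rho[v']-\rho[v]\|_2^2 .
\]
Let $e^\sharp(s)=\max_{0\le\rho\le n_0}(e_{\rm xc}(\rho)-s\rho)$ and $\Psi(v)=G(v)+\sum_xe^\sharp(v(x))$. By concavity, the maximum defining $e^\sharp(v_{j+1})$ is attained at $\rho^j$. Hence $e^\sharp(v_{j+1})\le e^\sharp(v_j)-(v_{j+1}-v_j)\rho^j$ at each site, and
\[
\frac2{\beta n_0}\|\rho[v_{j+1}]-\rho[v_j]\|_2^2\le\Psi(v_j)-\Psi(v_{j+1})+\ip{\rho[v_j]-\rho^j}{v_{j+1}-v_j}.
\]
The last term is at most $CN\sqrt{\beta\delta}$. The function $\Psi$ is $2n_0$-Lipschitz for the $\ell^1$ norm, so $\Psi(v_0)-\Psi(v_K)\le CN$ for every $K$. Averaging over $j<K$, we find an index $j$ with
\[
\|\rho[v_{j+1}]-\rho[v_j]\|_2^2\le C\beta N\left(1/K+\sqrt{\beta\delta}\right).
\]
Taking $K=\lceil C\beta/\eps\rceil$ and using the triangle inequality gives the result.
\end{proof}

\section{Discussion and conclusions}\label{sec:concl}

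For the reduced Hartree--Fock model at positive temperature, charge sloshing can be removed with a guarantee. A local macroscopic model suffices, provided that it is matched to the microscopic state at each step and damped in the Coulomb norm. On lattices, this gives a nearly linear bound on the cost of the whole self-consistent problem.

Our results have several limits. The factor $\beta^3$ is optimal in~\eqref{eq:sharp}, but we do not claim that it is optimal for the iteration count, and zero temperature is not covered. In the presence of large vacuum regions, the continuum rate and the cost bound depend on a parameter $M$ that we have not estimated. The cost bound is proved only on lattices, and its exponents have not been optimized. With exchange and correlation, we obtain approximate self-consistency but no geometric rate. Finally, the algorithm has not been tested numerically, and the value of $\eta$ in Theorem~\ref{thm:model} is a worst-case one.

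\appendix
\section{Proofs of Lemmas~\ref{lem:convex} and~\ref{lem:bulk}}\label{sec:app}

\subsection*{Proof of Lemma~\ref{lem:convex}}

This is a form of Klein's inequality. Since $0<p''\le\beta/4$, for all real $\lambda,\lambda'$,
\[
p(\lambda')-p(\lambda)+f(\lambda)(\lambda'-\lambda)\ge\frac2\beta\left(f(\lambda')-f(\lambda)\right)^2 .
\]
Apply this to eigenpairs $(\lambda_i,\psi_i)$ of $H_V$ and $(\lambda_j',\psi_j')$ of $H_{V'}$, multiply by $|\ip{\psi_i}{\psi_j'}|^2$, and sum over $i,j$. Since
\[
\sum_j(\lambda_j'-\lambda_i)\,|\ip{\psi_i}{\psi_j'}|^2=\ip{\psi_i}{(V'-V)\psi_i},
\]
we obtain~\eqref{eq:klein}. Thus $P$ has a supporting affine function at every point, and is convex. By~\eqref{eq:scf},
\[
J(V)-J(V_*)=\tfrac12\D(V-V_*)+P(V)-P(V_*)+\ip{\rho_{V_*}}{V-V_*},
\]
which gives~\eqref{eq:gap}. Two solutions therefore have the same density matrix. As $f$ is injective, they coincide.

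\subsection*{Proof of Lemma~\ref{lem:bulk}}

Write $\rho=\rho_{V_*}$ and $H=H_{V_*}$. By~\eqref{eq:klein}, $J(0)-J(V_*)\le\ip{\rho_0-m}{V_*}$. The density $\rho_0$ is bounded by $n_0$ on a lattice, and by $e^{-H_0}(x,x)\le C$ in the continuum. So it suffices to bound $V_*$.

\emph{Lattice.} At a maximum point $x$ of $V_*$ we have $(LV_*)(x)\ge0$, hence $\rho(x)\ge m_0n_0$. On vectors supported at $x$, the matrix $H-V_*(x)$ acts as $H_0$. Therefore the probability measure $\nu_{V_*,x}/n_0$ has second moment at most $b^2$ about $V_*(x)$. With $s=b\sqrt{2/m_0}$, Chebyshev's inequality gives $m_0\le m_0/2+f(V_*(x)-s)$. So $V_*(x)\le s+\beta^{-1}\log(2/m_0)$. The minimum is treated in the same way, using $1-f(\lambda)=f(-\lambda)$.

\emph{Continuum.} We regard all functions as periodic on $\R^d$. The density is bounded, so $V_*$ is $C^1$, and $\Delta V_*=g(m-\rho)$. For a function $w$ with bounded Laplacian, the mean value formula reads
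\begin{equation}\label{eq:mean}
\frac1{|B_r|}\int_{B_r(x_0)}w-w(x_0)=\int G_r(x-x_0)\,\Delta w(x)\,dx ,
\end{equation}
where $G_r\ge0$ is integrable, supported in $B_r$, and bounded below by a positive constant on $B_{r/2}$.

We first prove the lower bound. Let $V_*(x_0)=-K$ be the minimum, and let $w=V_*+K\ge0$. Formula~\eqref{eq:mean} with $r=1/2$ gives
\[
\int_{B_{1/2}(x_0)}w\le C,\qquad\int_{B_{1/4}(x_0)}\rho\le C_1 .
\]
Fix an integer $n>4C_1$ and orthonormal functions $\varphi_1,\dots,\varphi_n\in C_c^\infty(B_{1/4})$, and translate them to $x_0$. The operator $H+K+b$ is nonnegative, and $\ip{\varphi_i}{(H+K+b)\varphi_i}\le C_2$ by the bound on $w$. Suppose that $K+b\ge2C_2$. By Markov's inequality, at least half of the spectral measure of each $\varphi_i$ lies in $\{H\le0\}$, where $f\ge1/2$. Then
\[
\int_{B_{1/4}(x_0)}\rho\ge\sum_i\ip{\varphi_i}{f(H)\varphi_i}\ge\frac n4>C_1,
\]
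a contradiction. Hence $V_*\ge-C$.

For $\beta\ge1$ we have $f(\lambda)\le e^{-\lambda}$ and $\lambda f(\lambda)\le e^{-\lambda/2}$. The lower bound on $V_*$ and the heat kernel bound in~\eqref{eq:heat} now give
\begin{equation}\label{eq:rhob}
\rho\le C,\qquad\sum_i\lambda_if(\lambda_i)|\psi_i(x)|^2\le C .
\end{equation}

We turn to the upper bound. Let $V_*(x_0)=K$ be the maximum, and let $w=K-V_*\ge0$. By~\eqref{eq:rhob}, $|\Delta w|\le C$, so~\eqref{eq:mean} gives $\int_{B_{3R_0}(x_0)}w\le C$. The same formula with $r=2R_0$ gives
\[
\int G_{2R_0}(x-x_0)\rho(x)\,dx\ge\int G_{2R_0}(x-x_0)m(x)\,dx\ge c .
\]
Since $\rho\le C$ and $G_{2R_0}$ is integrable, it follows that $\int_{B_{2R_0}(x_0)}\rho\ge c'>0$.

Let $\theta\in C_c^\infty(B_{3R_0}(x_0))$ be equal to one on $B_{2R_0}(x_0)$, with $0\le\theta\le1$ and $|\nabla\theta|\le C$. Testing the eigenvalue equation against $\theta^2\psi_i$ gives
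\[
\int|\nabla(\theta\psi_i)|^2+\int(V_{\rm ext}+V_*)\theta^2|\psi_i|^2=\lambda_i\int\theta^2|\psi_i|^2+\int|\nabla\theta|^2|\psi_i|^2 .
\]
We drop the first term, multiply by $f(\lambda_i)$ and sum over $i$. By~\eqref{eq:rhob}, this gives $\int\theta^2V_*\rho\le C$. Finally,
\[
K\int\theta^2\rho=\int\theta^2V_*\rho+\int\theta^2w\rho\le C ,
\]
and so $K\le C/c'$.

\end{document}
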